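\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, margin = 3.1cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks[3]

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pexp}{\mathcal{P}_{\exp}}
\newcommand{\Bloc}{\mathcal{B}_{\rm loc}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\bs}{\setminus}

\title[Jumps and coalescence: a short proof]{Jumping and coalescing particles in the continuum: a short construction of the evolution of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kozitsky and Pilorz proved that an infinite system of particles in
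$\Rd$ which jump with repulsion and merge in pairs has a local in time
evolution of sub-Poissonian states. A short and self-contained proof
of their theorem is given. The correlation equation is solved by a
geometric series. For a system of at most $N$ particles, the solution
is a Poisson mixture of correlation functions, and the infinite system
is reached by dominated convergence. The resulting time interval is
twice as long as the original one.
\end{abstract}
\maketitle

\section{Introduction}

Infinite systems of randomly moving particles that can merge have been
studied since Arratia's work \cite{Arr} on coalescing Brownian
motions. Kozitsky and Pilorz \cite{KP} considered a pure jump system
of this kind, see also \cite{Pil}. Its particles hop over $\Rd$ and
repel each other, as in the continuum Kawasaki model \cite{BK,BKKK},
and any two of them can be replaced by a single one. A state of the
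system is a probability measure on the space of locally finite
configurations. In terms of correlation functions, the evolution of
states is described by a linear equation
\begin{equation}\label{CFE}
 \frac{d}{dt}k_t=L^\Delta k_t,\qquad k_t|_{t=0}=k_0 .
\end{equation}
In \cite[Theorem 3.2]{KP}, this equation is solved on an explicit
interval $[0,T)$. The main result, \cite[Theorem 3.3]{KP}, says that
if $k_0$ is the correlation function of a sub-Poissonian state, then
so is $k_t$ for $t<T/2$.

The proof in \cite{KP}, the only one known to us, verifies a
positivity criterion of Lenard's type \cite{KK,Len}. It uses an
auxiliary model with Gaussian damping, a predual evolution in a scale
of $L^1$-spaces, a stochastic semigroup obtained from the
Thieme--Voigt theorem \cite{TV}, and two further scales of Banach
spaces in which the approximate evolutions are identified. Three
successive limits then remove the approximations, and the last of them
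costs half of the time interval.

We prove both theorems without these tools, and obtain the second one
for all $t<T$. The argument has three steps.
\begin{itemize}
\item[(i)] In a supremum norm with a time-dependent weight, the
integral form of \eqref{CFE} is a contraction. The solution is thus a
geometric series of integral operators, and it respects bounded
pointwise convergence of the initial data.
\item[(ii)] The number of particles never increases. For systems of at
most $N$ particles, the Markov generator $L$ and the operator
$L^\Delta$ are therefore both bounded. For large $r$, the operator
$I+L/r$ is a Markov kernel, and it acts on correlation functions as
$I+L^\Delta/r$. Hence $e^{tL^\Delta}$ maps correlation functions of
such systems to correlation functions.
\item[(iii)] If only the $N$ particles nearest to the origin are kept
in the initial state, the resulting correlation functions increase to
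$k_0$ as $N\to\infty$. By (i), the conclusion of (ii) passes to the
limit.
\end{itemize}
Only textbook analysis and measure theory, including Kolmogorov's
extension theorem, are used without proof.

Several of the ingredients are known. Approximation by finite systems
is also the strategy of \cite{BK,BKKK,KP}. The closest precedent for
step (ii) is \cite[Section 4.2]{BK}, which deals with jumps only.
There the finite system is constructed by means of \cite{TV}, and it
is identified with the solution of \eqref{CFE} by comparing the
derivatives at $t=0$ and applying the Denjoy--Carleman theorem. The
bounds used for this require $L^\Delta$ to grow linearly in the number
of particles, whereas coalescence makes the growth quadratic. Step
(ii) compares the same two evolutions in a space where this growth
plays no role. The triangular structure behind it has been exploited
for other hierarchies, e.g., in \cite{CP,FKKL}, and the passage from
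$L$ to $I+L/r$ is Jensen's uniformization \cite{Jen}. The norm in step
(i) is borrowed from the theory of the BBGKY hierarchy, see
\cite{Ukai} and \cite[Chapter 5]{GST}. Our contribution is to combine
these devices so that one approximation of the initial state suffices
and the dynamics is left unchanged.

Section \ref{Sec:Prel} contains the notation and an elementary lemma
on limits of correlation functions. The model and the two theorems are
stated in Section \ref{Sec:Res}. Step (i) is carried out in Section
\ref{Sec:Th1}, and steps (ii) and (iii) in Section \ref{Sec:Th2}.

\section{Preliminaries}\label{Sec:Prel}

Let $\Gamma$ be the set of locally finite subsets of $\Rd$. We give it
the $\sigma$-field generated by the cardinalities
$|\gamma\cap\Lambda|$ with bounded Borel $\Lambda$, which is the Borel
$\sigma$-field of the vague topology. The subsets $\Gamma_0$,
$\Gamma_{\le N}$ and $\Gamma_\Lambda$ consist of the configurations
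that are finite, have at most $N$ points, and lie in $\Lambda$,
respectively. A \emph{state} is a probability measure $\mu$ on
$\Gamma$. We write $\mu(F)=\int F\,d\mu$, and $\mu^\Lambda$ for the
law of $\gamma\cap\Lambda$ under $\mu$. Singletons are written without
braces, and $e(f;\eta)=\prod_{u\in\eta}f(u)$.

The Lebesgue--Poisson measure $\lambda$ on $\Gamma_0$ is given by
\[
 \int G\,d\lambda=G(\emptyset)+\sum_{n\ge1}\frac1{n!}
 \int_{(\Rd)^n}G(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n .
\]
In particular, $\int e(f;\cdot)\,d\lambda=\exp(\int f\,dx)$ for
integrable $f$. Hence $C^{|\eta|}$ is integrable over $\Gamma_\Lambda$
for every $C>0$ and every ball $\Lambda$. Counting subsets gives the
Minlos identity
\begin{equation}\label{Minlos}
 \int\sum_{\xi\subset\eta}H(\xi,\eta\bs\xi)\,\lambda(d\eta)
 =\iint H(\xi,\eta)\,\lambda(d\xi)\lambda(d\eta),
\end{equation}
valid for nonnegative and for integrable $H$. Put
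\[
 (KG)(\gamma)=\sum_{\eta\subset\gamma,\ \eta\in\Gamma_0}G(\eta),
 \qquad \pair{G}{k}=\int Gk\,d\lambda .
\]
A state $\mu$ has the \emph{correlation function} $k_\mu\ge0$ if
\begin{equation}\label{Cor}
 \mu(KG)=\pair{G}{k_\mu}
\end{equation}
for all measurable $G\ge0$. Then \eqref{Cor} also holds whenever
$\pair{|G|}{k_\mu}<\infty$.

For $\theta\in\mathbb{R}$, let $\K_\theta$ be the Banach space of
functions on $\Gamma_0$ with finite norm
\[
 \|k\|_\theta=\esssup_{\eta\in\Gamma_0}|k(\eta)|e^{-\theta|\eta|}.
\]
The set $\Pexp$ of \emph{sub-Poissonian} states consists of the states
having a correlation function in some $\K_\theta$. With
$G=e(\omega;\cdot)$, formula \eqref{Cor} is the power series of the
generating functional $\int\prod_{x\in\gamma}(1+\omega(x))\,
\mu(d\gamma)$, by which the same objects $k_\mu$ and $\Pexp$ are
introduced in \cite{KP}; cf. \cite[Section 2.2]{BK}.

Let $\Bloc$ be the set of bounded measurable $G$ that vanish outside
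$\Gamma_\Lambda$ for some ball $\Lambda$. To show that a given
$k\in\K_\theta$ is the correlation function of $\mu$, it suffices to
check $\mu(KG)=\pair{G}{k}$ for $G\in\Bloc$. Indeed, this implies
$k\ge0$, and monotone convergence then gives \eqref{Cor}.

The next fact is classical in substance, cf. \cite{Len,Rue}.

\begin{lemma}\label{Closed}
A state in $\Pexp$ is determined by its correlation function. If
$\mu_N\in\Pexp$ are such that $\sup_N\|k_{\mu_N}\|_\theta<\infty$ and
$k_{\mu_N}\to k$ almost everywhere, then $k$ is the correlation
function of a state in $\Pexp$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a ball, and let $F$ be a measurable function on
$\Gamma_\Lambda$ with $|F(\xi)|\le2^{|\xi|}$. Put
$G(\eta)=\sum_{\xi\subset\eta}(-1)^{|\eta\bs\xi|}F(\xi)$ on
$\Gamma_\Lambda$ and $G=0$ elsewhere. Then $|G(\eta)|\le3^{|\eta|}$,
and $(KG)(\gamma)=F(\gamma\cap\Lambda)$ by inclusion--exclusion.
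Applying \eqref{Cor} and taking the supremum over $F$, we get
\begin{equation}\label{TVbound}
 \int_{\Gamma_\Lambda}2^{|\xi|}\,|\mu^\Lambda-\nu^\Lambda|(d\xi)
 \le\int_{\Gamma_\Lambda}3^{|\eta|}\,|k_\mu(\eta)-k_\nu(\eta)|\,
 \lambda(d\eta),\qquad \mu,\nu\in\Pexp .
\end{equation}
This proves the first claim.

By \eqref{TVbound} and dominated convergence, $(\mu_N^\Lambda)_N$ is a
Cauchy sequence in the weighted variation norm on the left-hand side.
Its limits are probability measures, consistent as $\Lambda$ varies.
Cutting $\Rd$ into bounded concentric shells represents $\Gamma$ as a
countable product of standard Borel spaces. Hence, by Kolmogorov's
theorem, these limits are the projections $\mu^\Lambda$ of a state
$\mu$. If $G\in\Bloc$ vanishes outside $\Gamma_\Lambda$, then $KG$
depends only on $\gamma\cap\Lambda$ and is bounded by
$2^{|\gamma\cap\Lambda|}\sup|G|$. Therefore
\[
 \mu(KG)=\lim_N\mu_N(KG)=\lim_N\pair{G}{k_{\mu_N}}=\pair{G}{k}.
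 \qedhere
\]
\end{proof}

\section{The Results}\label{Sec:Res}

The model of \cite{KP} has the generator
\begin{align}\label{L}
 (LF)(\gamma)={}&\sum_{\{x,y\}\subset\gamma}\int c_1(x,y;z)
 \big[F(\gamma\bs\{x,y\}\cup z)-F(\gamma)\big]\,dz\\
 &+\sum_{x\in\gamma}\int c_2(x-y)\,e(\tau_y;\gamma\bs x)
 \big[F(\gamma\bs x\cup y)-F(\gamma)\big]\,dy,\nonumber
\end{align}
where $\tau_y(u)=e^{-\phi(y-u)}$. The functions $c_1$, $c_2$, $\phi$
are measurable and nonnegative. The coalescence kernel $c_1$ is
symmetric in $x,y$ and translation invariant, and its integral over
any two of its three variables equals $\langle c_1\rangle<\infty$.
Furthermore, the constants
\[
 c_1^{\max}=\sup_{x,y}\int c_1(x,y;z)\,dz,\qquad
 \langle c_2\rangle=\int c_2(x)\,dx,\qquad
 \langle\phi\rangle=\int\phi(x)\,dx
\]
are finite. The boundedness of $\phi$, also assumed in \cite{KP}, will
not be needed.

The operator in \eqref{CFE} is $L^\Delta k=-\Psi k+Bk$, where
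\[
 \Psi(\eta)=\sum_{\{x,y\}\subset\eta}\int c_1(x,y;z)\,dz,
\]
\begin{align}\label{B}
 (Bk)(\eta)={}&\frac12\sum_{z\in\eta}\iint c_1(x,y;z)\,
 k(\eta\bs z\cup\{x,y\})\,dx\,dy\\
 &-\sum_{x\in\eta}\iint c_1(x,y;z)\,k(\eta\cup y)\,dy\,dz\nonumber\\
 &+\sum_{y\in\eta}\int c_2(x-y)\,e(\tau_y;\eta\bs y)\,
 (Q_yk)(\eta\bs y\cup x)\,dx\nonumber\\
 &-\sum_{x\in\eta}\int c_2(x-y)\,e(\tau_y;\eta\bs x)\,
 (Q_yk)(\eta)\,dy,\nonumber
\end{align}
and $(Q_yk)(\eta)=\int k(\eta\cup\xi)\,e(\tau_y-1;\xi)\,
\lambda(d\xi)$. The second line of \eqref{B} combines the two equal
terms $L^\Delta_{12}$ and $L^\Delta_{13}$ of \cite{KP}. The relation
between $L$ and $L^\Delta$ is verified in Lemma \ref{Dual} below. As
in \cite{KP}, let
\[
 \beta(\theta)=\tfrac32\langle c_1\rangle e^\theta
 +2\langle c_2\rangle\exp\big(\langle\phi\rangle e^\theta\big),\qquad
 T(\theta',\theta)=\frac{\theta'-\theta}{\beta(\theta')},\quad
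 \theta'>\theta .
\]

We need one estimate. Suppose that $|k(\eta)|\le Me^{\theta|\eta|}$
for all $\eta$. Since $0\le1-\tau_y(u)\le\phi(y-u)$, we have
$|(Q_yk)(\eta)|\le Me^{\theta|\eta|}\exp(\langle\phi\rangle e^\theta)$.
Using $\tau_y\le1$ and adding up the four lines of \eqref{B}, we get
\begin{equation}\label{Bbound}
 |(Bk)(\eta)|\le M\beta(\theta)\,|\eta|\,e^{\theta|\eta|}.
\end{equation}
This bound remains true if all signs and integrands in \eqref{B} and
in $Q_y$ are replaced by their absolute values. By Fubini's theorem,
$B$ respects equality almost everywhere. Since also
$0\le\Psi(\eta)\le c_1^{\max}|\eta|^2$, it follows that
\begin{equation}\label{Scale}
 L^\Delta:\K_\theta\to\K_{\theta'}\quad\text{is bounded whenever }
 \theta<\theta'.
\end{equation}
Let $\mathcal{D}_\theta=\{k\in\K_\theta:|\cdot|^2k\in\K_\theta\}$. For
$\theta<\theta'$, the space $\K_\theta$ is contained in
$\mathcal{D}_{\theta'}$.

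\begin{definition}
A \emph{classical solution} of \eqref{CFE} in $\K_\theta$ on $[0,T)$
is a map $t\mapsto k_t\in\mathcal{D}_\theta$ which belongs to
$C([0,T);\K_\theta)\cap C^1((0,T);\K_\theta)$ and satisfies
\eqref{CFE}.
\end{definition}

\begin{theorem}\label{Th1}
Let $\alpha_0<\alpha_*$ and $k_0\in\K_{\alpha_0}$. Then \eqref{CFE}
has exactly one classical solution in $\K_{\alpha_*}$ on
$[0,T(\alpha_*,\alpha_0))$.
\end{theorem}

The main theorem identifies this solution with an evolution of states.

\begin{theorem}\label{Th2}
Let $\alpha_0<\alpha_*$, and let $k_0\in\K_{\alpha_0}$ be the
correlation function of $\mu_0\in\Pexp$. Then, for every
$t<T(\alpha_*,\alpha_0)$, the solution $k_t$ from Theorem \ref{Th1} is
the correlation function of exactly one state $\mu_t\in\Pexp$.
\end{theorem}

These are Theorems 3.2 and 3.3 of \cite{KP}, the latter with
$T(\alpha_*,\alpha_0)$ in place of $T(\alpha_*,\alpha_0)/2$. The proof
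also shows that $\mu_t$ is the limit, in total variation on every
ball, of the laws at time $t$ of finite systems with the generator
\eqref{L}.

\section{Proof of Theorem \ref{Th1}}\label{Sec:Th1}

Fix $0<t_*<T(\alpha_*,\alpha_0)$, and choose $b>\beta(\alpha_*)$ such
that $\alpha_1:=\alpha_0+bt_*<\alpha_*$. Put $q=\beta(\alpha_*)/b<1$.
Let $\X$ be the Banach space of everywhere defined measurable
functions $(t,\eta)\mapsto u_t(\eta)$ on $[0,t_*]\times\Gamma_0$ with
finite norm
\[
 \|u\|_\X=\sup_{t,\eta}|u_t(\eta)|\,e^{-(\alpha_0+bt)|\eta|}.
\]
For $u\in\X$, define
\[
 (Vu)_t(\eta)=\int_0^te^{-(t-s)\Psi(\eta)}(Bu_s)(\eta)\,ds .
\]
Since $\Psi\ge0$ and $\beta$ is nondecreasing, \eqref{Bbound} gives
\begin{equation}\label{Contr}
 |(Vu)_t(\eta)|\le\beta(\alpha_*)\|u\|_\X
 \int_0^t|\eta|\,e^{(\alpha_0+bs)|\eta|}\,ds
 \le q\,\|u\|_\X\,e^{(\alpha_0+bt)|\eta|}.
\end{equation}
Thus $\|V\|\le q$. Take a version of $k_0$ with
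$|k_0(\eta)|\le\|k_0\|_{\alpha_0}e^{\alpha_0|\eta|}$ for all $\eta$,
put $(Sk_0)_t=e^{-t\Psi}k_0$, and define $k\in\X$ by
\begin{equation}\label{Series}
 k=\sum_{m\ge0}V^mSk_0,\qquad\text{where}\quad
 \|V^mSk_0\|_\X\le q^m\|k_0\|_{\alpha_0}.
\end{equation}
Then $k=Sk_0+Vk$. For fixed $\eta$, this is the variation of constants
formula for a scalar equation, and so
\begin{equation}\label{Int}
 k_t(\eta)=k_0(\eta)+\int_0^t(L^\Delta k_s)(\eta)\,ds .
\end{equation}
Pick $\alpha_2\in(\alpha_1,\alpha_*)$. The family $(k_t)$ is bounded
in $\K_{\alpha_1}$. By \eqref{Scale} and \eqref{Int}, it is Lipschitz
continuous in $\K_{\alpha_2}\subset\mathcal{D}_{\alpha_*}$. By
\eqref{Scale} again, $L^\Delta k_t$ is continuous in $\K_{\alpha_*}$.
Now \eqref{Int} shows that $k_t$ is a classical solution on $[0,t_*)$.

To prove uniqueness, let $w$ be a classical solution in
$\K_{\alpha_*}$, on any interval, with $w_0=0$. For each $n$, the
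function $\Psi$ is bounded on $\Gamma_{\le n}$, so variation of
constants in $L^\infty(\Gamma_{\le n})$ gives
$w_t=\int_0^te^{-(t-s)\Psi}Bw_s\,ds$ there. Take
$b'>\beta(\alpha_*+1)$ and $\delta\in(0,1/b']$ in the interval of
definition of $w$. By continuity,
$M=\sup_{t\le\delta}\|w_t\|_{\alpha_*+b't}$ is finite. The computation
\eqref{Contr}, with $(\alpha_*,\alpha_*+1,b')$ in place of
$(\alpha_0,\alpha_*,b)$, yields $M\le M\beta(\alpha_*+1)/b'$. Hence
$w=0$ on $[0,\delta]$. As $b'$ does not depend on the starting time,
repeating this step gives $w\equiv0$.

In particular, the solutions built for different $t_*$ agree, and
together they form a solution on $[0,T(\alpha_*,\alpha_0))$. \qed

\section{Proof of Theorem \ref{Th2}}\label{Sec:Th2}

We first prove the theorem for states with a bounded number of
particles, and then approximate $\mu_0$ by such states.

\subsection{Finite systems}

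Let $\mathcal{P}^N$ be the set of $\nu\in\Pexp$ with
$\nu(\Gamma_{\le N})=1$. Let $\K^N$ be the closed subspace of
$\K_{\alpha_*}$ formed by the functions vanishing outside
$\Gamma_{\le N}$. It lies in $\mathcal{D}_{\alpha_*}$, and all the
norms $\|\cdot\|_\theta$ are equivalent on it. By \eqref{Cor},
$k_\nu\in\K^N$ for $\nu\in\mathcal{P}^N$.

The first lemma is the usual calculation by which $L^\Delta$ is
derived from $L$, cf. \cite{FKO,Pil}.

\begin{lemma}\label{Dual}
If $\nu\in\mathcal{P}^N$ and $G\in\Bloc$, then
$\nu(LKG)=\pair{G}{L^\Delta k_\nu}$.
\end{lemma}

\begin{proof}
For finite $\gamma$, we have
\begin{align*}
 (KG)(\gamma\cup x)&=\sum_{\eta\subset\gamma}[G(\eta)+G(\eta\cup x)],
 && x\notin\gamma,\\
 e(\tau_y;\gamma)&=e(\tau_y;\eta)\sum_{\xi\subset\gamma\bs\eta}
 e(\tau_y-1;\xi), && \eta\subset\gamma .
\end{align*}
Inserting these identities in \eqref{L}, we obtain
\begin{align}\label{LK}
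 (LKG)(\gamma)={}&\sum_{\{x,y\}\sqcup\eta\subset\gamma}
 \int c_1(x,y;z)\,D_1\,dz\\
 &+\sum_{x\sqcup\eta\sqcup\xi\subset\gamma}
 \int c_2(x-y)\,e(\tau_y;\eta)\,e(\tau_y-1;\xi)\,D_2\,dy .\nonumber
\end{align}
Here the sums run over disjoint subsets of $\gamma$, and
\begin{align*}
 D_1&=G(\eta\cup z)-G(\eta\cup x)-G(\eta\cup y)-G(\eta\cup\{x,y\}),\\
 D_2&=G(\eta\cup y)-G(\eta\cup x).
\end{align*}
By \eqref{Cor} and \eqref{Minlos}, the $\nu$-mean of such a sum is
found by multiplying the summand by $k_\nu$ of the union of the
subsets and integrating over each subset with respect to $\lambda$.
Thus
\begin{align*}
 \nu(LKG)={}&\frac12\int_{\Gamma_0}\iiint c_1(x,y;z)\,
 k_\nu(\eta\cup\{x,y\})\,D_1\,dx\,dy\,dz\,\lambda(d\eta)\\
 &+\int_{\Gamma_0}\iint c_2(x-y)\,e(\tau_y;\eta)\,
 (Q_yk_\nu)(\eta\cup x)\,D_2\,dx\,dy\,\lambda(d\eta).
\end{align*}
Each of the six terms converges absolutely, because its counterpart in
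\eqref{LK}, taken with absolute values, is bounded on
$\Gamma_{\le N}$. In each term, use \eqref{Minlos} to make the
argument of $G$ the integration variable. The first term of $D_1$
gives the first line of \eqref{B}, the next two together give the
second line, and the last gives $-\Psi k_\nu$. The two terms of $D_2$
give the third and fourth lines.
\end{proof}

\begin{lemma}\label{Finite}
If $\nu\in\mathcal{P}^N$, then the solution from Theorem \ref{Th1}
with initial value $k_\nu$ is, at each time, the correlation function
of a state in $\mathcal{P}^N$.
\end{lemma}

\begin{proof}
By \eqref{B}, $(L^\Delta k)(\eta)$ involves only the values of $k$ on
configurations with at least $|\eta|$ points. So $L^\Delta$ maps
$\K^N$ into itself, and it is bounded there by \eqref{Scale}. By the
uniqueness in Theorem \ref{Th1}, the solution is $e^{tL^\Delta}k_\nu$.

No transition in \eqref{L} leads out of $\Gamma_{\le N}$, and the
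total rate of the transitions from any $\gamma\in\Gamma_{\le N}$ is
less than $r:=1+N^2c_1^{\max}+N\langle c_2\rangle$. Hence $P=I+L/r$ is
a Markov kernel on $\Gamma_{\le N}$. By Lemma \ref{Dual}, the state
$\nu P$ satisfies
\[
 (\nu P)(KG)=\nu(KG)+r^{-1}\nu(LKG)=\pair{G}{(I+L^\Delta/r)k_\nu},
 \qquad G\in\Bloc .
\]
Thus $\nu P\in\mathcal{P}^N$ and $k_{\nu P}=(I+L^\Delta/r)k_\nu$.
Iterating, we get
\[
 e^{tL^\Delta}k_\nu=e^{-rt}e^{rt(I+L^\Delta/r)}k_\nu
 =\sum_{m\ge0}e^{-rt}\frac{(rt)^m}{m!}\,k_{\nu P^m}.
\]
By monotone convergence in \eqref{Cor}, this is the correlation
function of the probability measure
$\sum_{m\ge0}e^{-rt}\frac{(rt)^m}{m!}\,\nu P^m$ on $\Gamma_{\le N}$.
\end{proof}

\subsection{Taking the limit $N\to\infty$}

For $\gamma\in\Gamma$, let
\[
 p_N(\gamma)=\{x\in\gamma:\ \text{at most $N$ points $y\in\gamma$
 satisfy $|y|\le|x|$}\}.
\]
This is a measurable map into $\Gamma_{\le N}$, and
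$p_N(\gamma)\uparrow\gamma$ by local finiteness. Let $\nu_N$ be the
image of $\mu_0$ under $p_N$. For each measurable $A\subset\Gamma_0$,
monotone convergence gives
\[
 \nu_N(K\mathbf{1}_A)\uparrow\mu_0(K\mathbf{1}_A)=\int_Ak_0\,d\lambda .
\]
By the Radon--Nikodym theorem, the measures
$A\mapsto\nu_N(K\mathbf{1}_A)$ have densities $k_0^N$ with respect to
$\lambda$, and these densities increase to $k_0$ almost everywhere.
Thus $\nu_N\in\mathcal{P}^N$ and $k_{\nu_N}=k_0^N$. After setting
$k_0$ and all $k_0^N$ equal to zero on a common null set, we have
\begin{equation}\label{Init}
 0\le k_0^N(\eta)\uparrow k_0(\eta)\le
 \|k_0\|_{\alpha_0}e^{\alpha_0|\eta|}\qquad\text{for all }
 \eta\in\Gamma_0 .
\end{equation}

Given $t<T(\alpha_*,\alpha_0)$, choose $t_*>t$ in Section
\ref{Sec:Th1}. Let $k^N$ and $k$ be the series \eqref{Series} with the
initial values $k_0^N$ and $k_0$. If a bounded sequence $u^N$ in $\X$
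converges pointwise to $u$, then $Vu^N\to Vu$ pointwise. This follows
by dominated convergence, since \eqref{Bbound} and \eqref{Contr} hold
with absolute values under all the integrals. By \eqref{Init} and
induction on $m$, we conclude that
\[
 V^mSk_0^N\to V^mSk_0\ \text{ pointwise},\qquad
 \|V^mSk_0^N\|_\X\le q^m\|k_0\|_{\alpha_0}.
\]
Summation over $m$ gives
\[
 k_t^N\to k_t\ \text{ pointwise},\qquad
 \|k_t^N\|_{\alpha_*}\le\frac{\|k_0\|_{\alpha_0}}{1-q}.
\]
By Lemma \ref{Finite}, each $k_t^N$ is the correlation function of a
state in $\Pexp$. Lemma \ref{Closed} now shows that $k_t$ is the
correlation function of exactly one $\mu_t\in\Pexp$. \qed

\end{document}
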